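\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\sm}{\setminus}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Pic}{Pic}

\title{Affine varieties with homogeneous cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An affine variety is flexible if the group generated by its $\C^+$-actions is transitive on its smooth points. We prove that if a smooth simply connected affine variety $X$ contains $\C^*\times\C^{n-1}$ as an open subset, then $X\times\C^N$ is flexible for large $N$. Nothing is assumed about the complement of this subset, and $X$ itself may have no $\C^+$-actions. The theorem covers all smooth affine varieties with an open subset $\C^n$, and all smooth hypersurfaces $x^dy=g(x,z_1,\dots,z_k)$ for which $g(0,z)$ is not a proper power. We prove the same conclusion for every smooth affine surface $S$ with $AK(S)=\C$. Thus Gizatullin's homogeneity conjecture, which fails for these surfaces, holds for their cylinders. We also show that having a flexible cylinder is a Zariski local property.
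\end{abstract}

\maketitle

\section{Introduction}

For an affine variety $X$, the ring $AK(X)$ consists of the regular functions fixed by every $\C^+$-action on $X$. Bandman and Makar-Limanov \cite{BML1} showed that a smooth affine surface with $AK(S)=\C$ has an orbit with finite complement. They also proposed to study such surfaces through their cylinders $S\times\C^N$.

Gizatullin \cite{G} had conjectured that these surfaces are homogeneous, and Kovalenko \cite{Ko} found that some are not. In higher dimension even a divisor can lie outside the open orbit of a smooth variety \cite{N}. On the other hand, a cylinder may have many more $\C^+$-actions than its base. This leads to the following question.

\medskip
\emph{For which $X$ do the $\C^+$-actions on a cylinder $X\times\C^N$ generate a transitive group?}
\medskip

So far the question has been treated for particular families. A surface with a line pencil over $\C$ whose only singular fiber is reduced has a cylinder with trivial $AK$ invariant \cite{BML2}. So does the Russell cubic $x+x^2y+z^2+t^3=0$ \cite{Du1}, and Poloni \cite{P} recently proved transitivity for its cylinder by explicit derivations. Transitivity for all Koras--Russell threefolds of the first kind is asked, with $N=1$, in \cite[\S2.8]{ADWW}. Dubouloz \cite{Du2} found a surface $S$ with no $\C^+$-actions such that $S\times\C^2$ has an open orbit, and this orbit is all of $S\times\C^2$ by \cite{GPP}. See also \cite{I}.

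We show that transitivity can be read off from a single open subset of $X$.

\begin{main}
Let $X$ be a smooth affine variety. Suppose that either
\begin{enumerate}
\item $X$ is simply connected and has an open subset isomorphic to $\C^*\times\C^{n-1}$, or
\item $X$ is a surface with $AK(X)=\C$.
\end{enumerate}
Then for all large $N$ the group generated by the $\C^+$-actions on $X\times\C^N$ is $k$-transitive for every $k$.
\end{main}

The main point is to move \emph{every} point of the complement of the open subset. This complement may have arbitrary singularities and irrational components. For example, the theorem applies to each smooth hypersurface
$$\{x^dy=g(x,z_1,\dots,z_k)\}\subset\C^{k+2}$$
for which $g(0,z)$ is not a proper power.

The closest general results have weaker conclusions or stronger hypotheses. If a variety is \emph{covered} by affine spaces, then its universal torsor is flexible \cite{APS}. If it is covered by open sets with flexible cylinders, then it is subelliptic \cite{KKT}. Banecki proved that smooth rational projective varieties are elliptic \cite{Ba1}, and that $X\times\C^2$ is covered by open subsets of an affine space whenever $X$ is smooth and rational \cite{Ba2}. A $\C^+$-action needs whole affine lines, so we have to control the divisors which such a chart omits.

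\section{Definitions and related notions}

Varieties are complex, irreducible and quasi-projective. A quasi-affine variety of dimension at least $2$ is \emph{flexible} if the velocity vectors of $\C^+$-actions span the tangent space at every smooth point. This is equivalent to transitivity on the smooth points of the group generated by these actions, and also to $k$-transitivity for all $k$ (\cite{AFKKZ}, \cite{FKZ}).

An \emph{affine bundle} is a Zariski locally trivial bundle with fiber $\C^k$ and affine linear transition maps. Over an affine base it has a section, and so it is a vector bundle.

\begin{definition}
A morphism of smooth varieties is \emph{admissible} if it is a composition of open embeddings and affine bundles. A \emph{ruling} of a smooth variety $V$ is an admissible morphism $\rho\colon B\times\C\to V$. The maps $s\mapsto\rho(b,s)$ are its \emph{lines}.

Let $L_p(V)\subset T_pV$ be the span of the velocity vectors at $p$ of the lines of all rulings. We call $V$ \emph{stably flexible} if $L_p(V)=T_pV$ for every $p\in V$.
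\end{definition}

By Proposition 1 below, a smooth affine variety is stably flexible exactly when one of its cylinders is flexible. So the term agrees with the one in \cite{KKT} and \cite{I}.

\begin{definition}
Let $K\supset\C$ be a field. \emph{Equivalence} of $K$-points of $V$ is the equivalence relation generated by $\rho(b,s)\sim\rho(b,s')$, where $\rho$ is a ruling, $b\in B(K)$ and $s,s'\in K$. We call $V$ \emph{linked} if its generic point, as a $\C(V)$-point, is equivalent to a point of $V(\C)$.
\end{definition}

A $K$-point is \emph{dominant} if it is given by an embedding $\C(V)\subset K$. If $V$ is linked, then all its dominant $K$-points are equivalent to the same point of $V(\C)$.

In Section 3 we prove that a smooth variety containing $\C^n$ as an open subset is stably flexible (Theorem 1). In Section 4 we prove that:

1) a smooth linked variety containing an open torus is stably flexible (Theorem 2);

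2) a smooth simply connected variety containing $\C^*\times\C^{n-1}$ as an open subset is stably flexible (Theorem 3).

The Main Theorem is deduced in Section 5. We use the following known results.

\begin{itemize}
\item[(A)] Every variety is the base of an affine bundle whose total space is affine \cite{J}.
\item[(B)] If $B$ is smooth and affine, every vector bundle on $B\times\C$ is pulled back from $B$ \cite{L}. Every vector bundle on $(\C^*)^n$ is trivial \cite{Sw}.
\item[(C)] The complement of a closed subset of codimension at least $2$ in a smooth flexible quasi-affine variety is flexible \cite{FKZ}.
\end{itemize}

We write $\cO(X)$ for the ring of regular functions and $X_\reg$ for the smooth locus. An open subset is \emph{big} if its complement has codimension at least $2$.

\section{Varieties containing an affine space}

\begin{lemma}
Let $\pi\colon W\to V$ be admissible, $w\in W$ and $p=\pi(w)$.

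{\rm a)} We have $d\pi(L_w(W))\subset L_p(V)$, and $\pi$ preserves equivalence. In particular, $L_w(W)=T_wW$ implies $L_p(V)=T_pV$.

{\rm b)} If $\pi$ is an affine bundle, then $L_w(W)=d\pi^{-1}(L_p(V))$, and two $K$-points of $W$ are equivalent if and only if their images are.
\end{lemma}

\begin{proof}[Proof of Lemma 1]
Part a) holds because $\pi$ is smooth and takes rulings to rulings.

In b), local trivializations give rulings of $W$ along the fibers. Hence $\ker d\pi\subset L_w(W)$, and the $K$-points of a fiber are equivalent. Now take a ruling $B\times\C\to V$. To lift a given line we may assume $B$ affine. By (B), the pull-back of $W$ to $B\times\C$ is $B'\times\C$, where $B'$ is a vector bundle over $B$. Then $B'\times\C\to W$ is a ruling, and it lifts the line through any point above it.
\end{proof}

\begin{proposition}
Let $X$ be an affine variety.

{\rm a)} Let $\rho\colon B\times\C\to X_\reg$ be a ruling with $B$ affine. For some $N$ there is a $\C^+$-action on $X\times\C^N$ such that every line of $\rho$, over any field, is the projection of an orbit, up to scaling of the parameter.

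{\rm b)} $X_\reg$ is stably flexible if and only if $X\times\C^N$ is flexible for all large $N$.

{\rm c)} Let $X$ be smooth and linked. For some $N$ there are $\C^+$-actions $\alpha_1,\dots,\alpha_k$ on $X\times\C^N$ with the following property. Put $g(v)=\alpha_k(v_k)\circ\dots\circ\alpha_1(v_1)$. For any field $K$ and any dominant $K$-points $y,y'$ of $X\times\C^N$, there is $\tau\in K^k$ with $y'=g(\tau)y$.
\end{proposition}

\begin{proof}[Proof of Proposition 1]
a) Let $W\to X$ be any composition of open embeddings and affine bundles. We claim that there are a principal open subset $H\subset X\times\C^N$ and a morphism $H\to W\times(\C^*)^j$ over $X$ which is a composition of affine bundles. For $W=X$ take $H=X$. Suppose that $H$ is given for $W$.

Let $W'\subset W$ be open, and let $H'\subset H$ be its preimage. Choose functions $f_1,\dots,f_l$ whose common zero set in $H$ is $H\sm H'$. The principal open set
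$$\Big\{(x,v)\in H\times\C^l:\ \sum f_i(x)v_i\ne0\Big\}$$
is an affine bundle over $H'\times\C^*$ by the map $(x,v)\mapsto(x,\sum f_i(x)v_i)$. It serves for $W'$.

Let $W'\to W$ be an affine bundle. Since $H$ is affine, $H\times_WW'$ is a vector bundle over $H$, and so it is a quotient of a trivial bundle $H\times\C^l$. Then $H\times\C^l$ serves for $W'$. This proves the claim.

Take $W=B\times\C$. Repeated use of (B) gives $H=B'\times\C$, where $B'\to B$ has a section. Write $H=\{F\ne0\}$, and let $s$ be the coordinate on $\C$. The derivation $\partial/\partial s$ annihilates the unit $F$. For large $l$, the derivation $F^l\partial/\partial s$ preserves $\cO(X\times\C^N)$, and it is locally nilpotent. Its action on $H$ is $(b',s)\mapsto(b',s+\tau F(b')^l)$, as required.

b) Suppose that $L_p(X_\reg)=T_pX$. Apply a) to finitely many rulings, and conjugate the resulting actions by translations of $\C^N$. Together with the translations, we get actions whose velocities span the tangent space at $(p,0)$. They also span it at $(p',0)$ for all $p'$ in a neighborhood of $p$. Finitely many such neighborhoods cover $X_\reg$, and translations move every point into $X\times\{0\}$. So $X\times\C^N$ is flexible for large $N$.

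Conversely, a smooth flexible quasi-affine variety is stably flexible. Indeed, a nontrivial $\C^+$-action is a translation on some invariant open subset $B\times\C$. Hence $L_p=T_p$ at a general point, and by transitivity at every point. Apply this to $X_\reg\times\C^N$ and use Lemma 1.

c) Join the generic point of $X$ to a point $x_0\in X(\C)$ by a chain of lines. By a), a product $g_0(\tau_0)$ of $\C^+$-actions, translations included, takes the generic point of $X\times\C^N$ to $(x_0,0)$. Here the entries of $\tau_0$ lie in $\C(X\times\C^N)$. Embeddings of this field into $K$ give the same statement for all dominant $K$-points. Take $g(v,v')=g_0(v')^{-1}g_0(v)$.
\end{proof}

The definition of stable flexibility is local. So, by b), a smooth affine variety covered by affine open sets with flexible cylinders has a flexible cylinder.

\begin{lemma}
A big open subset of a stably flexible variety $V$ is stably flexible.
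\end{lemma}

\begin{proof}[Proof of Lemma 2]
By (A), Lemma 1 and Proposition 1, some affine bundle over $V$ is a flexible affine variety. The preimage of the big open subset is flexible by (C). It is therefore stably flexible, and Lemma 1 applies.
\end{proof}

\begin{lemma}
Let $B$ be smooth and let $Z\subset\C^n\times B$ be closed. Suppose that the closure $\overline Z\subset\PP^n\times B$ has fibers of dimension at most $n-2$ over $B$. Put $V=(\C^n\times B)\sm Z$. Then $L_p(V)$ contains the tangent space to the fiber of $V\to B$ at every $p$. Any two $K$-points of $V$ over the same $K$-point of $B$ are equivalent.
\end{lemma}

\begin{proof}[Proof of Lemma 3]
Let $c\in\C^n\sm\{0\}$. Consider the lines of direction $c$ in the fibers whose closures miss $\overline Z$. They sweep out an open subset $V_c\cong B_c\times\C$ of $V$.

Let $(a,b)\in V(K)$. The projection of $\overline Z_b$ from $a$ is a proper closed subset of $\PP^{n-1}_K$. Hence there is a basis $c_1,\dots,c_n$ of $\C^n$ such that $(a,b)$ lies in every $V_{c_j}$. For $K=\C$ this proves the first assertion.

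The conditions $(a+s_1c_1+\dots+s_{j-1}c_{j-1},b)\in V_{c_j}$ are open in $s\in K^n$, and they hold for $s=0$. So $(a,b)$ is equivalent to all $K$-points of a nonempty open subset of its fiber. Any two such subsets have a common $K$-point.
\end{proof}

The next proposition is our main tool. It is a local form of Danielewski's fiber product construction \cite{D}. Modifications along a graph, like those in the proof, go back to Asanuma \cite{As}.

For $i=1,2$, let $V_i$ be a smooth variety, $E_i\subset V_i$ a reduced divisor, and $U_i=V_i\sm E_i$. Let $Q_i\subset V_i$ be an affine open set which meets $E_i$ and in which $E_i$ has an equation $a_i$. Assume that the $a_i$-adic completions of the rings $\cO(Q_i)$ are identified with one ring $R$, and that $a_1R=a_2R$. In particular, $E_1\cap Q_1$ is identified with $E_2\cap Q_2$. Put $R'=R[1/a_1]$, and let $x_i\in U_i(R')$ be the natural points.

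\begin{proposition}
Let $\Phi\colon\Omega_1\to\Omega_2$ be an isomorphism between open subsets $\Omega_i\subset U_i\times\C^m$. Suppose that there are $\sigma_1,\sigma_2\in(R')^m$ such that
$$(x_1,\sigma_1)\in\Omega_1(R'),\qquad\Phi(x_1,\sigma_1)=(x_2,\sigma_2).$$
Then $U_i\times\C^m$ extends to an affine bundle $W_i$ over $U_i\cup Q_i$ with the following properties. Here $D_i$ denotes the part of $W_i$ over $E_i\cap Q_i$.

{\rm a)} The set $\Omega_i\cup D_i$ is open in $W_i$, and $\Phi$ extends to an isomorphism $\Omega_1\cup D_1\to\Omega_2\cup D_2$. The map $D_1\to D_2$ covers the identification of $E_1\cap Q_1$ with $E_2\cap Q_2$.

{\rm b)} If $\sigma_1$ comes from a regular map $V_1\to\C^m$, then $W_1$ is the restriction of a vector bundle over $V_1$.
\end{proposition}

\begin{proof}[Proof of Proposition 2]
Put $a=a_1$. Let $A$ be the $a$-adic completion of $R[w]$, where $w=(w_1,\dots,w_m)$. We write $O(a^k)$ for an element of $a^kA$. Below, $N$ is a large integer, and $c$ denotes constants independent of $N$. Let $v$ and $v'$ be the fiber coordinates on $\Omega_1$ and $\Omega_2$.

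\emph{Step 1: expansion near $\sigma_1$.} Let $\Omega\subset\Omega_1$ be the open set of points which lie over $Q_1$ and whose images lie over $Q_2$. It contains $(x_1,\sigma_1)$. So the ideal of its complement, extended to $R'[v]$, contains a polynomial $\varphi$ with $\varphi(\sigma_1)=1$. Every $u\in\cO(\Omega)$ gives an element of $R'[v,1/\varphi]$.

For large $N$, the element $\varphi(\sigma_1+a^Nw)$ is a unit of $A$. Hence $\xi_1=(x_1,\sigma_1+a^Nw)$ is an $A[1/a]$-point of $\Omega$, and
\begin{equation}
u(\xi_1)=u(x_1,\sigma_1)+a^N\frac{\partial u}{\partial v}(x_1,\sigma_1)\,w+O(a^{2N-c}).
\end{equation}

For $y\in\cO(Q_2)$ put $\beta(y)=y(\Phi(\xi_1))$. By (1),
\begin{equation}
\beta(y)=y+a^N\delta(y)w+O(a^{2N-c}),
\end{equation}
where $\delta\colon\cO(Q_2)\to a^{-c}R^m$ is a derivation. One constant $c$ serves for all $y$: apply (1) to finitely many generators, and expand polynomials in them.

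For large $N$, the homomorphism $\beta$ therefore takes values in $A$, and $\beta(a_2)$ generates $aA$. So $\beta$ and $\delta$ extend by continuity to $R$, and then to $R'$. Formula (2) holds for each $y\in R'$, with $c$ depending on $y$. From (1) and (2) we get
\begin{equation}
v'(\Phi(\xi_1))-\beta(\sigma_2)=a^N\big(Mw+O(a^{N-c})\big),\qquad
M=\frac{\partial(v'\circ\Phi)}{\partial v}(x_1,\sigma_1)-\delta(\sigma_2).
\end{equation}
The matrix $M$ has entries in $R'$ and does not depend on $N$.

\emph{Step 2: $M$ is invertible.} Let $\Theta=\operatorname{Der}_\C(R)[1/a]$. Derivations are $a$-adically continuous, so $\Theta$ is the tangent module of $V_i$ at $x_i$ for both $i$. Thus $d\Phi$ at $(x_1,\sigma_1)$ is an automorphism of $\Theta\oplus(R')^m$. By the chain rule it takes $(\theta,\theta\sigma_1)$ to $(\theta,\theta\sigma_2)$. It therefore induces an isomorphism between the quotients by these two graphs. Identify the quotients with $(R')^m$ by the maps $(\theta,e)\mapsto e-\theta\sigma_i$. The induced isomorphism is then $M$.

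\emph{Step 3: a formal isomorphism.} Extend $\beta$ to a continuous homomorphism $\gamma\colon A\to A$ by
$$\gamma(w)=\beta(a^NM)^{-1}\big(v'(\Phi(\xi_1))-\beta(\sigma_2)\big).$$
By (2), $\beta(a)/a=1+O(a^{N-c})$ and $\beta(M^{-1})=M^{-1}+O(a^{N-c})$. So (3) gives $\gamma(w)=w+O(a^{N-c})$. Fix a large $N$. Then $\gamma$ is well defined, it is the identity modulo $a$, and $\gamma(a)$ generates $aA$. Hence $\gamma$ is an automorphism. By construction it takes the point $\xi_2=(x_2,\sigma_2+a^NMw)$ to $\Phi(\xi_1)$. In particular, $\xi_2$ lies in $\Omega_2$.

\emph{Step 4: the bundles.} The ring $\cO(Q_i)[1/a_i]$ is dense in $R'$. Put $M_1=a^NI$. Choose vectors $s_i$ over these rings, and a matrix $M_2$ over the second one, such that
$$M_2\in a^NM\cdot GL_m(R),\qquad s_i-\sigma_i\in M_iR^m.$$
The determinant of $M_2$ is a unit of $R'$. So near $E_2\cap Q_2$ its divisor is supported on $E_2$. We shrink $Q_2$, without changing $E_2\cap Q_2$, so that $M_2$ is invertible on $Q_2\sm E_2$.

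Define $W_i$ by gluing $Q_i\times\C^m$ to $U_i\times\C^m$ through the map $(x,e)\mapsto(x,s_i+M_ie)$. After an affine change of the coordinates $e$ over $R$, the completion of $\cO(Q_i\times\C^m)$ along $D_i$ becomes $A$, and its natural point becomes $\xi_i$. In case b) take $s_1=\sigma_1$. Then $W_1$ is the restriction of the vector bundle $\cO_{V_1}(-NE_1)^{\oplus m}$.

\emph{Step 5: extension of $\Phi$.} Let $C$ be the coordinate ring of the closure of $((Q_i\sm E_i)\times\C^m)\sm\Omega_i$ in the chart $Q_i\times\C^m$ of $W_i$. The element $a_i$ is not a zero divisor in $C$, nor in its completion $\widehat C$. Since $\xi_i$ lies in $\Omega_i$, we have $\widehat C[1/a_i]=0$. Hence $\widehat C=0$, and the closure misses $D_i$. So $\Omega_i\cup D_i$ is open.

Let $y$ be a regular function on the chart $Q_2\times\C^m$. Write $y\circ\Phi=y_1/y_2$, with $y_1,y_2$ regular on the chart $Q_1\times\C^m$. Evaluation at $\xi_1$ gives $y_1=y_2\gamma(y)$ in $A$. Thus $y_2$ divides $y_1$ in the completed local ring of each point of $D_1$, and hence in the local ring itself. So $\Phi$ is regular along $D_1$, where it is given by $\gamma$. The same argument with $\gamma^{-1}$ applies to $\Phi^{-1}$. Since $\gamma$ is the identity modulo $a$, this proves a).
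\end{proof}

\begin{proposition}
Let $V$ be a smooth variety and $E$ a reduced divisor such that $U=V\sm E$ is an open subset of $\C^n$. Let $p\in V$. Then there are a stably flexible variety $P$ with $\Pic P=0$, an open subset $P^\circ\subset P$, and an admissible morphism $P^\circ\to V$ whose image contains $p$, such that
$$P\sm P^\circ\cong\Gamma\times(\C^n\sm U).$$
Here $\Gamma$ is an open subset of an affine space, and $\dim P=\dim\Gamma+n$. If $V$ is affine, then $P^\circ$ is an open subset of a vector bundle over $V$.
\end{proposition}

\begin{proof}[Proof of Proposition 3]
If $p\in U$, take $P=\C^n$ and $P^\circ=U$.

Let $p\in E$. Take an affine neighborhood of $p$, equal to $V$ if $V$ is affine. A general linear projection $\pi$ of this neighborhood to $\C^n$ is finite, it is \'etale at $p$, and its fiber through $p$ contains no other point of $E$. Let $\Delta\subset\C^n$ be the image of the union of the components of $E$ through $p$. Then $\pi$ is a local isomorphism from $E$ to $\Delta$ at $p$, and $\pi^*\Delta=E$ near $p$.

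So there are affine neighborhoods $Q_1$ of $p$ and $Q_2$ of $\pi(p)$ such that $\pi\colon Q_1\to Q_2$ is \'etale, pulls $\Delta$ back to $E$, and maps $E\cap Q_1$ isomorphically onto $\Delta\cap Q_2$. (Such neighborhoods are used in \cite{L}.) Thus $\pi$ identifies the completions along these two divisors.

Apply Proposition 2 to $(V,E)$ and $(\C^n,\Delta)$, with $m=n$. Put $\Gamma=\C^n\sm\Delta$, and let
$$\Phi\colon\ \Omega_1=U\times\Gamma\longrightarrow\Omega_2=\Gamma\times U$$
interchange the factors. Take $\sigma_1=x_2=\pi(x_1)$ and $\sigma_2=x_1$.

Put $P=W_2$ and $P^\circ=\Omega_2\cup D_2$. Every component of $\Delta$ meets $Q_2$, so $P$ is an affine bundle over a big open subset of $\C^n$. Hence $\Pic P=0$, and $P$ is stably flexible by Lemmas 1 and 3. The remaining assertions follow from Proposition 2.
\end{proof}

\begin{theorem}
If a smooth variety $V$ has an open subset isomorphic to a big open subset of $\C^n$, then $V$ is stably flexible.
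\end{theorem}

\begin{proof}[Proof of Theorem 1]
Let $E$ be the divisorial part of the complement of this subset, and put $U=V\sm E$. The embedding into $\C^n$ extends to $U$ by normality. The extension is birational, and its Jacobian vanishes on no divisor. So it is \'etale, and hence it is an open embedding, with big image.

In Proposition 3 the subset $P^\circ\subset P$ is now big. It is stably flexible by Lemma 2, and $L_p(V)=T_pV$ by Lemma 1.
\end{proof}

\section{Varieties containing a torus}

If $\C^n\sm U$ is a divisor, the lines of $P$ cross divisors which do not map to $V$. When these divisors are rational and $V$ is linked, we can move them onto coordinate hyperplanes of a cylinder over $V$.

\begin{theorem}
Let $V$ be a smooth variety with an open subset isomorphic to $(\C^*)^n$. If $V$ is linked, then $V$ is stably flexible.
\end{theorem}

\begin{proof}[Proof of Theorem 2]
By (B) and Lemma 1, an affine bundle over $V$ satisfies the same hypotheses. So by (A) we may assume that $V$ is affine. The complement of the torus is a divisor, because the torus is affine.

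Fix $p\in V$ and apply Proposition 3. We get a stably flexible variety $P$ and a vector bundle $Y$ over $V$. They have a common open subset $P^\circ$, which contains a point over $p$. It suffices to prove that $L_y(Y)=T_yY$ for all $y\in P^\circ$.

The complement $P\sm P^\circ$ is a union of rational prime divisors $\Delta_1,\dots,\Delta_n$. Since $\Pic P=0$, each $\Delta_i$ has an equation $h_i\in\cO(P)$. The variety $Y$ is affine, rational and linked. We multiply $P$, $P^\circ$ and $Y$ by an affine space, so that $Y$ itself carries a family $g(v)$, $v\in\C^k$, as in Proposition 1 c). Put
$$V_1=P\times\C\times(\C^*)^n,\qquad V_2=Y\times\C\times\C^n,$$
with coordinates $(y,r,\lambda)$ and $(y,r,s)$. Let $E_1=\{h_1\cdots h_n=0\}$ and $E_2=\{s_1\cdots s_n=0\}$, and let $U_1,U_2$ be their complements. The functions $h_i$ are invertible on $P^\circ$. Hence
$$\Phi(y,r,\lambda;\,v,v_0)=\big(g(v)y,\ r+v_0,\ \lambda_1h_1(y),\dots,\lambda_nh_n(y);\ v,v_0\big)$$
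is an open embedding of the whole of $\Omega_1=U_1\times\C^{k+1}$ into $U_2\times\C^{k+1}$.

Fix $i$. The varieties $\Delta_i\times\C$ and $Y$ are rational and have the same dimension. Choose a birational map between them. Write it in rational coordinates on $Y$, and extend its components to rational functions on $P\times\C$. This gives a dominant rational map $\psi\colon P\times\C\dashrightarrow Y$ which is birational on $\Delta_i\times\C$.

Both $\psi$ and $(y,r)\mapsto y$ are dominant $K$-points of $Y$, where $K=\C(P\times\C)$. So there is $\tau\in K^k$ with
$$g(\tau)y=\psi(y,r).$$
Choose an affine open set $Q\subset P\times\C$ which meets $\Delta_i\times\C$ and no other $\Delta_j\times\C$. We may shrink it so that $\tau$ is regular on $Q\sm(\Delta_i\times\C)$. We may also assume that $\psi$ maps $Q$ into an affine open set $G\subset Y$, and maps $Q\cap(\Delta_i\times\C)$ isomorphically onto $G$. Put
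$$Q_1=Q\times(\C^*)^n,\qquad Q_2=G\times\C^*\times\{s:\ s_j\ne0\text{ for }j\ne i\}.$$
The morphism
$$\Psi=(\psi,\ \lambda_i,\ \lambda_1h_1,\dots,\lambda_nh_n)\colon Q_1\to Q_2$$
maps $E_1\cap Q_1$ isomorphically onto $E_2\cap Q_2$. It pulls the equation $s_i$ back to the equation $\lambda_ih_i$. Therefore it identifies the completions. For $\sigma=(\tau,\lambda_i-r)$ we have $\Phi(x_1,\sigma)=(\Psi(x_1),\sigma)$. So Proposition 2 applies with $\sigma_1=\sigma_2=\sigma$.

Do this for each $i$. The resulting extensions lie over disjoint open pieces of $E_1$, and likewise of $E_2$. So they glue to affine bundles $W_1$ and $W_2$, and $\Phi$ extends to an open embedding of the whole of $W_1$ into $W_2$.

The base of $W_1$ is $P'\times(\C^*)^n$, where $P'$ is a big open subset of $P\times\C$. By Lemmas 1 and 2, $P'$ is stably flexible. Multiply its rulings by $(\C^*)^n$ and use Lemma 1 b). We find that $L_\omega(W_1)$ contains every tangent vector annihilated by $d\lambda_1,\dots,d\lambda_n$, for each $\omega\in W_1$.

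The composition $\rho\colon W_1\to W_2\to V_2\to Y$ is admissible, and
$$\rho(y,0,\lambda;\,0,0)=y\qquad\text{for }y\in P^\circ.$$
Differentiate this identity in $y$ with $\lambda$ fixed. Lemma 1 a) gives $L_y(Y)=T_yY$.
\end{proof}

Now let $V$ be a smooth variety with an open subset $U=\C^*\times\C^{n-1}$. Let $t$ be the coordinate on $\C^*$. The set $E=V\sm U$ is a divisor. Denote by $d(V)$ the greatest common divisor of the orders of $t$ along the components of $E$. Thus $d(V)=0$ means that $t$ is invertible on $V$.

\begin{theorem}
{\rm a)} Let $d(V)\ne0$. Then $L_p(V)=T_pV$ for all $p\in U$, and for all smooth points $p$ of $E$ at which $t$ has a zero or a pole.

{\rm b)} If $d(V)=1$, then $V$ is stably flexible. This is so whenever $V$ is simply connected.
\end{theorem}

\noindent\emph{Proof of Theorem 3.}
The proof rests on two lemmas. The first one constructs rulings which cross $E$, starting from a hypersurface model of a component of $E$.

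\begin{lemma}
Let $Q\subset V$ be an affine open set in which $E$ is smooth and irreducible, with equation $q$. Let $t=uq^m$, where $m>0$ and $u$ is invertible on $Q$. Let $z\colon Q\to\C^{n-1}$ be a morphism such that $(z,u)$ maps $E\cap Q$ isomorphically onto a set $\{F=0,\ H\ne0\}\subset\C^n$, where $F,H$ are polynomials and $F$ is irreducible. Then:

{\rm a)} $L_p(V)=T_pV$ for all $p\in U\cup Q$;

{\rm b)} for each $\lambda\in K^*$, the $K$-points of $U$ at which $t$ has the form $\lambda F(z,0)^m$, with $z\in K^{n-1}$, are all equivalent.
\end{lemma}

\begin{proof}[Proof of Lemma 4]
Let $T=\C^{n-1}\times\C\times\C^*$ have coordinates $(z,r,\lambda)$. Put
$$f=F(z,\lambda r^m),\qquad\Delta=\{f=0\},\qquad Q_2=\{rH(z,\lambda r^m)\ne0\}.$$
The polynomial $F(z,0)$ is not zero, because $F$ is irreducible and $u$ is invertible. So no component of $\Delta$ lies in $\{r=0\}$. It follows that $\Delta$ is irreducible, and that it is smooth with equation $f$ in $Q_2$.

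The functions $t=\lambda f^m$, $z$ and $y=r/f$ give an isomorphism
\begin{equation}
T\sm\Delta\ \cong\ T^\circ=\{(t,z,y)\in\C^*\times\C^n:\ F(z,ty^m)\ne0\}.
\end{equation}
Its inverse is given by $f=F(z,ty^m)$, $r=yf$ and $\lambda=t/f^m$.

Let $\varrho$ be the last coordinate on $V_1=V\times\C$, and put $Q_1=Q\times\C^*$. The map
$$(e,\varrho)\mapsto\big(z(e),\ \varrho,\ u(e)/\varrho^m\big)$$
is an isomorphism from $(E\cap Q)\times\C^*$ onto $\Delta\cap Q_2$. Let $R$ be the $q$-adic completion of $\cO(Q_1)$. The morphism $(\lambda,f)$ is smooth along $\Delta\cap Q_2$. So this isomorphism lifts to an $R$-point $x_2$ of $Q_2$ at which
$$\lambda=u/\varrho^m,\qquad f=q\varrho.$$
The point $x_2$ identifies the two completions. At this point $\lambda f^m=uq^m$, so the identification preserves $t$.

Write $U\times\C=\C^*\times\C^n$, with coordinates $(t,\zeta)$, and put $v=(z,y)$. Using (4), apply Proposition 2 to $(V_1,E\times\C)$ and $(T,\Delta)$, with
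$$\Omega_1=\{(t,\zeta;v):\ (t,v)\in T^\circ\},\qquad\Omega_2=T^\circ\times\C^n,\qquad\Phi(t,\zeta;v)=(t,v;\zeta).$$
Here $\sigma_1=v(x_2)$ and $\sigma_2=\zeta(x_1)$. Since $\Omega_2\cup D_2$ is all of $W_2$, we obtain an admissible morphism $\rho\colon W_2\to V$.

The base of $W_2$ is $T\sm Z$, where $Z=\Delta\sm Q_2$ has codimension at least $2$. The set $Z$ is invariant under $(r,\lambda)\mapsto(cr,c^{-m}\lambda)$, $c\in\C^*$. This action is transitive on the values of $\lambda$. So the closure of $Z$ in $\PP^n\times\C^*$ has fibers of dimension at most $n-2$. By Lemmas 3 and 1, $L_\omega(W_2)\supset\ker d\lambda$ for every $\omega$, and $K$-points of $W_2$ with the same $\lambda$ are equivalent. Taking $r=0$ and arbitrary $\zeta$ gives b).

The function $\lambda$ is nonconstant on each fiber of $\rho$ over $U\cup Q$. Indeed, it equals $t/F(z,ty^m)^m$ over $U$, and it equals $u(e)/\varrho^m$ over $e\in E\cap Q$. So at some point of each fiber $d\rho(\ker d\lambda)=T_pV$. This gives a).
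\end{proof}

Replacing $V$ by $V\times\C$, we may assume $n\ge2$. Let $p$ be a smooth point of $E$ at which $t$ has order $m\ne0$. Replacing $t$ by $1/t$ if necessary, we may assume $m>0$. Take an affine neighborhood $Q$ of $p$ in which $E$ is smooth and irreducible, with equation $q$, and write $t=u_0q^m$.

Choose a finite morphism $\bar z\colon E\cap Q\to\C^{n-1}$ which is \'etale at $p$ and has $\bar z(p)=0$. Choose a function $\chi$ on $E\cap Q$ which equals $0$ at $p$ and $1$ at the other points of $\bar z^{-1}(0)$. Extend $\bar z$ and $\chi$ to $Q$.

Put $u=u_0(1-\chi)^m$. The morphism $(\bar z,u)$ on $E\cap Q$ is finite and unramified at $p$, and its fiber through $p$ is $\{p\}$. So it is an isomorphism onto its image near $p$. After shrinking $Q$ around $p$ and replacing $q$ by $q/(1-\chi)$, we can apply Lemma 4 a). This proves part a) of the theorem.

For part b) we use another model of the same component.

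\begin{lemma}
Two $K$-points of $U$ are equivalent if the ratio of their coordinates $t$ is an $m^2$-th power in $K$.
\end{lemma}

\begin{proof}[Proof of Lemma 5]
On $(E\cap Q)\times\C$, with last coordinate $\ell$, consider the functions
$$u=u_0\ell^m,\qquad w=\chi+\ell\bar z_1,\qquad z=(\bar z,w).$$
The morphism $(z,u)$ to $\C^{n+1}$ is finite, because $u_0$ is invertible. Let $G(z,u)$ be an irreducible equation of its image.

For $c\ne0$, the preimage of $(0,c)$ consists of the $m$ points $(p,\ell)$ with $u_0(p)\ell^m=c$. At each of them $(\bar z,u)$ are local coordinates. So near $(0,c)$ the image has $m$ distinct smooth branches
$$w=\chi+(u/u_0)^{1/m}\,\bar z_1.$$
It follows that $(z,u)$ is birational onto its image, and that $G$ vanishes to order exactly $m$ along the line $z=0$.

Hence $F(z,k,u)=k^{-m}G(kz,u)$ is a polynomial, and it is not divisible by $k$. It is irreducible, because it is so after inverting $k$. The functions $(z/k,k,u)$ map $(E\cap Q)\times\C^2$ birationally onto $\{F=0\}$.

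Apply Lemma 4 b) to $V\times\C^2$, with local equation $q/\ell$, on an open set where this map is an isomorphism. Choose $z_0\in\C^n$ with $G(z_0,0)\ne0$. Then $F(z_0/k,k,0)=k^{-m}G(z_0,0)$. So for each $\lambda\in K^*$, all points with
$$t=\lambda\,G(z_0,0)^m\,k^{-m^2},\qquad k\in K^*,$$
are equivalent. Projection to $V$ proves the lemma.
\end{proof}

We return to the theorem. Suppose that $d(V)=1$, and let $m_1,\dots,m_l$ be the nonzero orders of $t$. Their squares have greatest common divisor $1$. So every element of $K^*$ is a product of $m_j^2$-th powers. By Lemma 5, all $K$-points of $U$ are equivalent. Thus $V$ is linked, and Theorem 2 applies.

Finally, suppose that the divisor of $t$ is divisible by an integer $e\ge2$. Then $t^{1/e}$ defines a connected \'etale covering of $V$ of degree $e$. So $d(V)=1$ if $V$ is simply connected. \qed

\section{Corollaries for surfaces, hypersurfaces and compactifications}

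\begin{corollary}
Let $S$ be a smooth affine surface with $AK(S)=\C$. Then $S\times\C^N$ is flexible for large $N$.
\end{corollary}

\begin{proof}
The surface has a line pencil $t\colon S\to\C$ with no singular fibers other than $t=0$ (\cite{G}, \cite{Ber}, \cite[Section 3]{BML1}). The support of this fiber is a disjoint union of affine lines, and its complement is $\C^*\times\C$. By Theorem 3 a), $S$ is stably flexible. Apply Proposition 1.
\end{proof}

\begin{corollary}
Let $X$ be a smooth affine variety with an open subset $\C^*\times\C^{n-1}$.

{\rm a)} $AK(X\times\C^N)=\C$ for large $N$ if and only if all invertible functions on $X$ are constant.

{\rm b)} If $X$ is simply connected, then $X\times\C^N$ is flexible for large $N$.
\end{corollary}

\begin{proof}
Invertible functions are fixed by every $\C^+$-action. If they are all constant, then $d(X)\ne0$. By Theorem 3 a) and Proposition 1 a), the velocities of $\C^+$-actions span the tangent spaces on an open subset of some cylinder. This proves a). Part b) follows from Theorem 3 b) and Proposition 1 b).
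\end{proof}

These two corollaries prove the Main Theorem.

\begin{corollary}
Let $X=\{x^dy=g(x,z_1,\dots,z_k)\}$ be a smooth hypersurface, where $d\ge1$ and $g(0,z)$ is nonconstant and not a proper power. Then $X\times\C^N$ is flexible for large $N$.
\end{corollary}

\begin{proof}
The subset $\{x\ne0\}$ is $\C^*\times\C^k$, and $\cO(X)/(x)=\C[y,z]/(g(0,z))$. So the orders of $x$ along its zero divisors are the multiplicities of the irreducible factors of $g(0,z)$. Hence $d(X)=1$, and Theorem 3 applies.
\end{proof}

This includes all Koras--Russell threefolds of the first kind. It answers the question of \cite{ADWW} when $N$ is allowed to be large.

\begin{corollary}
Let $V$ be a smooth variety. Suppose that one of the following holds:
\begin{enumerate}
\item $V$ has an open subset isomorphic to a big open subset of $\C^n$;
\item $V$ has an open subset isomorphic to a simply connected semisimple group;
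\item $V$ is projective and has an open subset $\C^*\times\C^{n-1}$.
\end{enumerate}
Then $V$, and every big open subset of $V$, is the base of an affine bundle whose total space is a flexible affine variety.
\end{corollary}

\begin{proof}
By (A), Lemmas 1 and 2, and Proposition 1, it suffices to show that $V$ is stably flexible. Case (1) is Theorem 1. In case (3), $V$ is rational and hence simply connected, so Theorem 3 applies.

In case (2), the big cell of the group $G$ contains an open torus. The quotient of $G$ by a root subgroup is a locally trivial $\C^+$-bundle, so its cosets are lines of rulings. The root subgroups generate $G(K)$ for every $K\supset\C$ \cite{St}. Thus $V$ is linked, and Theorem 2 applies.
\end{proof}

In particular, if a smooth affine variety $X$ contains $\C^n$ as an open subset, then some cylinder $X\times\C^N$ is covered by affine spaces. They are the translates of $\C^n\times\C^N$.

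\begin{remark}
The Main Theorem fails with two factors $\C^*$. The smooth surface $X=\{xyz=1+x+y\}$ contains $(\C^*)^2$. It is simply connected, since the loops around the lines $x=0$ and $y=0$ generate the fundamental group of this torus. The logarithmic form $dx\wedge dy/xy$ is regular on $X$, so $X$ is not covered by images of $\C$. Hence $AK(X\times\C^N)=\cO(X)$ for all $N$.
\end{remark}

Two questions remain open. Our proof gives no bound for $N$, and we do not know whether $N=1$ suffices in Corollaries 1 and 3. We also do not know whether Theorem 3 b) holds for $d(V)\ge2$ without any condition on $E$.

\end{document}
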